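# Localization for all balanced trace functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaledin attached a twisted Hochschild homology of DG categories to every balanced trace functor, and proved Keller's localization theorem for the cyclic powers. We show that the balanced functors are exactly the unions of polynomial functors, and we prove a localization formula for every balanced trace functor. It follows that a twisted Hochschild homology is localizing if and only if it preserves finite products of DG algebras. Localization with coefficients is equivalent to a single explicit identity, and the trace functors satisfying it are classified by graded Cartier modules.

## 1. Introduction

### Setting

Let $k$ be a commutative ring, $\mathrm{Proj}_k$ the category of projective $k$-modules, and $\mathcal E$ a Grothendieck abelian category. We make two standing assumptions.

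* Functors $F:\mathrm{Proj}_k\to\mathcal E$ are *finitary*: $F(V)$ is the filtered colimit of the $F(V_0)$ over maps $V_0\to V$ from finite free modules.
* The complexes underlying DG algebras, DG categories and bimodules are termwise projective and K-projective over $k$. They may be unbounded. K-projectivity is automatic if $k$ has finite global dimension.

A *weak trace functor* is a functor $F$ with natural isomorphisms $\tau_{P,N}:F(P\otimes N)\to F(N\otimes P)$ such that
$$\tau_{k,N}=1,\qquad \tau_{P\otimes Q,N}=\tau_{Q,N\otimes P}\,\tau_{P,Q\otimes N}.$$
Kaledin's *trace functors* [K1, Def. 2.1] are exactly those for which $\theta_V:=\tau_{V,k}$ is the identity.

For example, $T^l(V)=V^{\otimes l}$ is a weak trace functor, where $\tau$ moves the first factor $P$ of $(P\otimes N)^{\otimes l}$ to the end. Here $\theta$ is the cyclic permutation. Its coinvariants form the trace functor $\mathrm{Cycl}^l$.

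Kaledin constructs a twisted Hochschild complex $CH^F(A,M)$, with homology $HH^F(A,M)$, for a DG algebra or DG category $A$ and a bimodule $M$. We write $CH^F(A)=CH^F(A,A)$. The construction is homotopy invariant when $F$ is *balanced* (§2). A balanced $F$ is *localizing* if $CH^F$ sends exact sequences of DG categories to distinguished triangles (§5).

### Previous results

Keller [Ke] proved localization for ordinary Hochschild homology. Kaledin [K1, Prop. 5.10] proved it for $\mathrm{Cycl}^l$, and noted that the property passes to extensions and filtered colimits. He also observed that it fails for general trace functors. He left open both the intrinsic meaning of "balanced" and a criterion for localization.

Further non-additive trace theories, built from cyclic powers, come from Witt vectors [K2, K3, DKNP, Mao]. The general localization and additivity theorems of Hoyois–Scherotzke–Sibilla [HSS] and Harpaz–Nikolaus–Saunier [HNS] concern traces that are exact in the bimodule variable. They do not decide which non-additive $F$ are localizing.

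### Results

Call a functor *analytic* if it is the union of its subfunctors that are polynomial in the sense of Eilenberg and Mac Lane.

**Theorem A.** *A functor $F:\mathrm{Proj}_k\to\mathcal E$ is balanced if and only if it is analytic.*

The "if" direction parallels the extension theorems for polynomial functors in [BM, BGMN]. The converse identifies Kaledin's condition exactly.

Let $F$ be a weak trace functor and $\phi=(\phi_{ij})$ an $r\times r$ matrix of linear maps $V\to V'$. Put $E=k^r$ and $\tilde\phi(v)=\sum e_i\otimes\phi_{ij}v\otimes e_j^*$. Define the *matrix operator*
$$[\phi]:F(V)\xrightarrow{F(\tilde\phi)}F(E\otimes V'\otimes E^*)\xrightarrow{\tau}F(V'\otimes E^*\otimes E)\xrightarrow{F(1\otimes\mathrm{ev})}F(V').$$
We write $\phi\oplus\psi$ for the block diagonal matrix. If $p_0,\dots,p_j$ are the projectors of a direct sum of $A$-bimodules $N_0\oplus\dots\oplus N_j$, then $[p_0\oplus\dots\oplus p_j]$ is an idempotent on $CH^F(A,\bigoplus N_i)$ (§4). Denote its image by $CH^F\langle N_0,\dots,N_j\rangle$.

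Call a short exact sequence of $A$-bimodules $0\to M_0\to M\to M_1\to0$ *orthogonal* if $M_0\otimes^L_AM_1\simeq0$ or $M_1\otimes^L_AM_0\simeq0$. Every exact sequence of DG categories gives one (§5).

**Theorem B.** *Let $F$ be any balanced weak trace functor. For every DG algebra $A$ and every orthogonal sequence, the bar resolution $[j]\mapsto M\oplus M_0^{\oplus j}$ of $M_1$ induces a quasi-isomorphism*
$$\operatorname{Tot}\Big([j]\mapsto CH^F\langle M,\underbrace{M_0,\dots,M_0}_{j}\rangle\Big)\longrightarrow CH^F(A,M_1).$$

**Theorem C.** *A balanced trace functor $F$ is localizing if and only if, for all DG algebras $A_0,A_1$, the projections induce a quasi-isomorphism*
$$CH^F(A_0\times A_1)\to CH^F(A_0)\oplus CH^F(A_1).$$

Call $F$ *strongly localizing* if it is balanced, $F(0)=0$, and
$$\operatorname{Cone}\big(CH^F(A,M_0)\to CH^F(A,M)\big)\to CH^F(A,M_1)$$
is a quasi-isomorphism for every orthogonal sequence. This implies localizing. The converse fails, because a nonzero theory can vanish on all diagonal bimodules (§7).

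Let $\mathbb W(k)$ be the ring of big Witt vectors, with Frobenius $\mathbf f_r$, Verschiebung $\mathbf v_r$, and quotients $\mathbb W_j(k)$ of length $j$, where $\mathbb W_0(k)=0$. A *graded Cartier module* in $\mathcal E$ consists of $\mathbb W(k)$-modules $D_m$ in $\mathcal E$ for $m\ge1$, linear automorphisms $\sigma$ of $D_m$ with $\sigma^m=1$, and morphisms $\mathsf F_r:D_m\to D_{mr}$ and $\mathsf V_r:D_{mr}\to D_m$ commuting with $\sigma$. These must satisfy, for $x\in\mathbb W(k)$,
$$\begin{gathered}
\mathsf F_1=\mathsf V_1=1,\qquad \mathsf F_r\mathsf F_s=\mathsf F_{rs},\qquad \mathsf V_r\mathsf V_s=\mathsf V_{rs},\\
\mathsf F_r\mathsf V_s=\mathsf V_s\mathsf F_r\ \text{ if }\gcd(r,s)=1,\qquad \mathsf F_r\mathsf V_r=\textstyle\sum_{i=0}^{r-1}\sigma^{mi}\ \text{ on }D_{mr},\\
\mathsf F_rx=\mathbf f_r(x)\mathsf F_r,\qquad x\mathsf V_r=\mathsf V_r\mathbf f_r(x),\qquad \mathsf V_rx\mathsf F_r=\mathbf v_r(x).
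\end{gathered}\tag{1}$$
The module has *level* $\le n$ if $\mathbb W(k)$ acts on each $D_m$ through $\mathbb W_{\lfloor n/m\rfloor}(k)$. It is *discrete* if it is the union of its submodules of finite level.

**Theorem D.**

1. *A weak trace functor $F$ is strongly localizing if and only if it is analytic and, for all $V_0,V_1$,*
$$[p_0\oplus p_1]=F(p_0)+F(p_1)\quad\text{on }F(V_0\oplus V_1).\tag{2}$$
2. *The category of strongly localizing weak trace functors is equivalent to the category of discrete graded Cartier modules in $\mathcal E$. Degree $\le n$ corresponds to level $\le n$, and Kaledin's trace functors correspond to the modules with $\sigma=1$.*
3. *If $k$ is a $\mathbb Q$-algebra, the strongly localizing trace functors are exactly the sums $\bigoplus_{l\ge1}\mathrm{Cycl}^l\otimes_kE_l$, where the $E_l$ are $k$-modules in $\mathcal E$.*

On $T^l$ the matrix operators are
$$[\phi]=\sum_{i_1,\dots,i_l}\phi_{i_1i_2}\otimes\phi_{i_2i_3}\otimes\dots\otimes\phi_{i_li_1}.\tag{3}$$
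Thus $T^l$ and its quotient $\mathrm{Cycl}^l$ satisfy (2), which recovers Kaledin's theorem.

The use of trace isomorphisms to prove localization comes from Keller and Kaledin. Matrix operators are the morphisms of the horizontal trace of a monoidal category; see [BPW]. Lemma 3.2 is an analogue of Amitsur's formula [Am], and its proof uses the counting argument of Morse and Hedlund [MH]. The groups in §6 are modelled on the Witt vectors with coefficients of [K2, DKNP].

## 2. Balanced functors

All total complexes are formed with direct sums. For a simplicial-cosimplicial object $X$, let $\lambda X$ be the total complex of its normalized bicomplex. A map $f$ of such objects in $\mathrm{Proj}_k$ is a *total equivalence* if $\lambda f$ is a homotopy equivalence. The functor $F$ is *balanced* if $\lambda F(f)$ is a quasi-isomorphism for every total equivalence $f$.

Call $F$ *filterable* if each finite grading $V=\bigoplus_{i\ge0}V_i$ induces a finite grading of $F(V)$ with the following property: if $f$ preserves the associated increasing filtrations, then so does $F(f)$, and $\operatorname{gr}F(f)=F(\operatorname{gr}f)$. We use [K1, Lemma 3.11 and Prop. 3.13]:

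> Filterable functors are balanced. Balanced functors are closed under extensions and filtered colimits.

The filtration in Kaledin's proof is infinite. For finitary functors, his argument applies to each finite stage and passes to the colimit.

We also recall standard facts on cross-effects [EM]. The functor $F$ has *degree* $\le n$ if $cr_{n+1}F=0$. Equivalently, for all parallel maps $f_0,\dots,f_n$,
$$\sum_{I\subset\{0,\dots,n\}}(-1)^{|I|}F\Big(\sum_{i\in I}f_i\Big)=0.$$
These functors are closed under subquotients and extensions. The sum and diagonal maps induce
$$cr_nF(V,\dots,V)\xrightarrow{\nabla}F(V)\xrightarrow{\Delta}cr_nF(V,\dots,V).$$
The kernel of $\Delta$ is the largest subfunctor $F_{\le n-1}$ of degree $\le n-1$. The cokernel of $\nabla$ has degree $\le n-1$, and $\Delta\nabla$ is the norm for the action of the symmetric group $S_n$.

The formation of $F_{\le n}$ commutes with precomposition by additive functors. Hence, if $F$ is a weak trace functor, $\tau$ preserves each $F_{\le n}$.

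**Proof of Theorem A.** To show that analytic functors are balanced, it suffices to treat $F$ of degree $\le n$. We use induction on $n$, constant functors being filterable. In the filtration
$$\ker\Delta\cap\operatorname{im}\nabla\ \subset\ \operatorname{im}\nabla\ \subset\ F,$$
the first term and the last quotient have degree $\le n-1$. The middle quotient is the image of the norm on $cr_nF(V,\dots,V)$.

Since $cr_nF$ is additive in each variable, $V\mapsto cr_nF(V,\dots,V)$ is filterable, graded by total weight. The norm is homogeneous, so its image is filterable too. Hence $F$ is balanced.

Conversely, let $F$ be balanced. Consider the bicomplex with copies of $V$ in (chain, cochain) bidegrees $(0,0)$, $(1,0)$ and $(1,1)$, and identity differentials from the middle copy to the other two. The inclusions of the first and last copies are both total equivalences. Let $X(V)$ be the simplicial-cosimplicial object corresponding to the last copy. Then, naturally in $V$,
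$$F(V)\cong H_0\big(\lambda F(X(V))\big).$$

We have $X(V)_j^i=(V^{\oplus i})^{\oplus j}$. After normalization in the simplicial direction, the $j$-th column of $F(X(V))$ is the cosimplicial object
$$C_j:[i]\mapsto cr_jF(V^{\oplus i},\dots,V^{\oplus i}).$$
The column $C_0$ is constant in $V$. For $j\ge1$, the column $C_j$ is the diagonal of the $j$-fold cosimplicial object $cr_jF(V_1^{\oplus i_1},\dots,V_j^{\oplus i_j})$, evaluated at $V_1=\dots=V_j=V$. This object vanishes when some $i_s=0$.

By the Eilenberg–Zilber theorem, $H^j$ of its diagonal is therefore the joint kernel of the $j$ differentials on $cr_jF(V_1,\dots,V_j)$. Up to sign, the $s$-th differential is the map $\Delta$ to the second cross-effect in the $s$-th variable. So the joint kernel is additive in each variable, and $H^j(C_j)$ has degree $\le j$ in $V$.

Let $S_n\subset\lambda F(X(V))$ be the subcomplex formed by the columns $j\le n$. The exact sequences
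$$H_0(S_{n-1})\to H_0(S_n)\to H^n(C_n)$$
show by induction that $H_0(S_n)$ has degree $\le n$. Since $F=\operatorname{colim}_nH_0(S_n)$, the functor $F$ is analytic. ∎

## 3. Matrix operators

Let $F$ be a weak trace functor.

**Lemma 3.1.**

(a) *For a $1\times1$ matrix $f$, we have $[f]=F(f)$.*

(b) *$[\psi][\phi]=[\psi*\phi]$, where $(\psi*\phi)_{(i,a),(j,b)}=\psi_{ab}\phi_{ij}$.*

(c) *Let $\alpha$ be an $r\times s$ matrix of maps $P\to P'$, and $\beta$ an $s\times r$ matrix of maps $Q\to Q'$. Put $(\alpha\otimes\beta)_{ii'}=\sum_j\alpha_{ij}\otimes\beta_{ji'}$. Then*
$$\tau_{P',Q'}[\alpha\otimes\beta]=[\beta\otimes\alpha]\,\tau_{P,Q}.$$

(d) *$[g\phi]=[\phi g]$ for rectangular matrices $g$ and $\phi$, where $g$ has scalar entries.*

*Proof.* Part (a) is the axiom $\tau_{k,N}=1$.

For (b), let $E$ and $E'$ be the free modules attached to $\phi$ and $\psi$. By naturality, we may perform both insertions first and both contractions last. In between we move $E$ and then $E'$ to the end, which is the same as moving $E\otimes E'$.

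For (c), put $E=k^r$ and $E'=k^s$, and omit tensor signs. By naturality and multiplicativity of $\tau$, both sides equal
$$F(PQ)\xrightarrow{F(\tilde\alpha\otimes\tilde\beta)}F(EP'E'^*E'\,Q'E^*)\xrightarrow{\tau}F(Q'E^*\,EP'E'^*E')\to F(Q'P'),$$
where the last map contracts $E^*E$ and $E'^*E'$. Part (d) is the case $P=P'=k$. ∎

Let $X$ be a $k$-module, $n\ge1$, and $h$ a function from square matrices over $X$ to an abelian group. Consider two conditions.

* **(T)** $h(g\phi)=h(\phi g)$ for rectangular $\phi$ and scalar $g$.
* **(P$_n$)** $\sum_I(-1)^{|I|}h(\sum_{i\in I}\phi_i)=0$ for matrices $\phi_0,\dots,\phi_n$ of equal size.

The function $\phi\mapsto[\phi]$ satisfies (T). It satisfies (P$_n$) if $F$ has degree $\le n$.

Condition (T) implies that $h$ is unchanged by permuting indices. It is also unchanged by deleting an index whose row or column is zero: take $g$ to be a coordinate inclusion or projection. In particular, zero blocks can be deleted. With (b), this shows that $[p_0\oplus\dots\oplus p_j]$ is idempotent when the $p_i$ are orthogonal projectors.

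A finite directed multigraph $\Gamma$ with edges labelled in $X$ defines a matrix, whose $(i,j)$ entry is the sum of the labels of the edges $i\to j$. We write $h(\Gamma)$ for the value of $h$ on this matrix. Let $c(x_1,\dots,x_m)$ be the simple cycle with successive labels $x_1,\dots,x_m$. A *primitive cycle* $\gamma$ of $\Gamma$ is a closed path, up to rotation, that is not a proper power. Let $c(\gamma)$ be the simple cycle with the same sequence of labels.

**Lemma 3.2 (cycle formula).** *If $h$ satisfies (T) and (P$_n$), then*
$$h(\Gamma)=h\Big(\bigoplus_{|\gamma|\le n}c(\gamma)\Big),$$
*where $\gamma$ runs over the primitive cycles of $\Gamma$ of length at most $n$.*

*Proof.* Write $s(e)$, $t(e)$, $\ell(e)$ for the source, target and label of an edge. The matrix of $\Gamma$ is $g\psi$, where $g_{ie}=\delta_{i,s(e)}$ and $\psi_{ej}=\ell(e)\delta_{t(e),j}$. The matrix $\psi g$ is that of the line graph, with the edge $ee'$ labelled by $\ell(e)$.

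Iterating $n$ times gives $h(\Gamma)=h(\Gamma')$. The vertices of $\Gamma'$ are the paths of length $n$ in $\Gamma$, and its edges are the paths of length $n+1$. The two graphs have the same labelled primitive cycles.

For a set $E$ of edges of $\Gamma'$, viewed as a subgraph, put
$$\delta(E)=\sum_{E'\subset E}(-1)^{|E\setminus E'|}h(E').$$
Then $h(\Gamma')=\sum_E\delta(E)$, and (P$_n$) gives $\delta(E)=0$ for $|E|>n$.

Call $E$ *essential* if each of its edges has a predecessor and a successor in $E$. If some $e\in E$ lacks one of these, then $h(E')=h(E'\setminus e)$ for all $E'\subset E$, by deleting a source or a sink. So $\delta(E)=0$ unless $E$ is essential.

We claim that a nonempty essential $E$ with $|E|\le n$ is a union of vertex-disjoint simple cycles. Every edge of $E$ lies on a bi-infinite path in $E$, which we read as a bi-infinite path in $\Gamma$. Let $L_j$ be the set of subpaths of length $j$ of all these paths. Removing the first or the last edge gives two surjections $L_{j+1}\to L_j$. Since
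$$1\le|L_1|\le\dots\le|L_{n+1}|=|E|\le n,$$
both are bijections for some $j\le n$. Thus any $j$ consecutive edges determine the next edge and the previous one. Each vertex of $E$ therefore has exactly one incoming and one outgoing edge in $E$, which proves the claim.

Such an $E$ thus determines a set $\Omega$ of distinct primitive cycles of total length $\le n$. Conversely, the edges of $\Gamma'$ used by such a set $\Omega$ form an essential set of size $\le n$. By the claim, its components are simple cycles, and they must be the members of $\Omega$. Hence
$$h(\Gamma)=\sum_\Omega\delta\Big(\bigsqcup_{\gamma\in\Omega}c(\gamma)\Big),$$
including the term $\Omega=\emptyset$. The right side depends only on the labelled primitive cycles of length $\le n$. These are the same for $\Gamma$ and for $\bigsqcup_{|\gamma|\le n}c(\gamma)$. ∎

Applying the lemma to each $F_{\le n}$, we obtain for every analytic $F$ and all linear maps $f,g,u$:
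$$\left[\begin{pmatrix}f&0\\u&g\end{pmatrix}\right]=[f\oplus g].\tag{4}$$

**Lemma 3.3.** *Condition (2) holds if and only if $[\phi\oplus\psi]=[\phi]+[\psi]$ for all $\phi,\psi$. It implies $F(0)=0$.*

*Proof.* Assume (2). Let $d:V\to V\oplus V$ be the diagonal, let $\pi_0,\pi_1:V\oplus V\to V$ be the projections, and put $\Phi=\phi\pi_0\oplus\psi\pi_1$. By Lemma 3.1(b) and deletion of zero blocks,
$$[\Phi][p_0\oplus p_1]F(d)=[\phi\oplus\psi],\qquad[\Phi]F(p_0d)=[\phi],\qquad[\Phi]F(p_1d)=[\psi].$$
This gives the identity. The converse is a special case. On $F(0)$, condition (2) reads $1=1+1$. ∎

We call such functors *block-additive*.

## 4. The general localization formula

We use the following facts from [K1, §§3.1–3.4]. The functor $\lambda$ has an additive lax monoidal right adjoint $\rho$, which commutes with filtered colimits. The counit $\lambda\rho M\to M$ is a homotopy equivalence. The maps $k\to\rho k$ and $\rho M\otimes\rho N\to\rho(M\otimes N)$ are total equivalences, and tensor products preserve total equivalences.

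Write $\bar M=\rho M$. For a DG algebra $A$ and a bimodule $M$,
$$CH^F(A,M)=\operatorname{Tot}\big([q]\mapsto\lambda F(\bar A^{\otimes q}\otimes\bar M)\big).$$
The face $d_0$ moves the first factor to the end by $\tau$ and lets it act on $\bar M$ from the right. The other faces multiply adjacent factors. This is Kaledin's definition, and it makes sense for weak trace functors.

A square matrix $\phi$ of bimodule maps acts on this complex by $[1\otimes\bar\phi]$. Indeed, this operator commutes with the inner faces by Lemma 3.1(a,b). It commutes with $d_0$ by also using (c), with $\alpha$ an identity matrix.

Suppose that $g:\bigoplus N_i\to\bigoplus N'_{i'}$ sends each $N_i$ into a single summand. Let $e$ and $e'$ be the idempotents $[\bigoplus p_i]$ of the two sums. Deleting zero blocks gives $e'g_*e=g_*e$. Thus $CH^F\langle N_0,\dots,N_j\rangle$ is functorial for such maps. This defines the simplicial object in Theorem B: its faces add two adjacent summands, except for the last face, which drops the last summand.

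For the rest of this section, $F$ is a balanced weak trace functor. Then $CH^F(A,-)$ preserves quasi-isomorphisms, since these are homotopy equivalences over $k$. It also commutes with filtered colimits.

**Lemma 4.1.** *Let $N_\bullet\to M$ be an augmented simplicial bimodule such that $\operatorname{Tot}N_\bullet\to M$ is a quasi-isomorphism. Then $\operatorname{Tot}CH^F(A,N_\bullet)\to CH^F(A,M)$ is a quasi-isomorphism.*

*Proof.* It suffices to work in a fixed Hochschild degree $q$. Let $D$ be the diagonal of the two simplicial directions of $\bar N_\bullet$. By Eilenberg–Zilber, $D\to\bar M$ is a total equivalence, and
$$\operatorname{Tot}\lambda F(\bar A^{\otimes q}\otimes\bar N_\bullet)\simeq\lambda F(\bar A^{\otimes q}\otimes D).$$
Now use that $F$ is balanced. ∎

The next lemma is Kaledin's trace isomorphism [K1, Prop. 4.6], together with its effect on matrix operators.

**Lemma 4.2.** *Let $P$ be an $A$-$B$-bimodule and $Q$ a $B$-$A$-bimodule, both cofibrant as right modules. There is an isomorphism*
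$$t:HH^F(A,P\otimes_BQ)\to HH^F(B,Q\otimes_AP),$$
*natural in the algebras and the bimodules. For finitely many bimodule endomorphisms $f_i$ of $P$ and $g_i$ of $Q$,*
$$t\circ\Big(\sum_if_i\otimes g_i\Big)_*=\big[(g_i\otimes f_j)_{i,j}\big]\circ t.$$

*Proof.* Consider the bisimplicial complexes
$$Z_{q,r}=\lambda F(\bar A^{\otimes q}\otimes\bar P\otimes\bar B^{\otimes r}\otimes\bar Q),\qquad Z'_{q,r}=\lambda F(\bar B^{\otimes r}\otimes\bar Q\otimes\bar A^{\otimes q}\otimes\bar P),$$
whose faces multiply cyclically adjacent factors. Moving $\bar A^{\otimes q}\otimes\bar P$ to the end gives an isomorphism $Z\cong Z'$. It commutes with the faces by naturality and multiplicativity of $\tau$.

The maps
$$\operatorname{Tot}Z\to\operatorname{Tot}_rCH^F(A,P\otimes B^{\otimes r}\otimes Q)\to CH^F(A,P\otimes_BQ)$$
are quasi-isomorphisms, the first because $F$ is balanced and the second by Lemma 4.1. The same argument applies to $Z'$, and this defines $t$. The formula already holds for $Z\cong Z'$, by Lemma 3.1(c) with the row $\alpha=(1\otimes\bar f_i)$ and the column $\beta=(1\otimes\bar g_i)$. ∎

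**Lemma 4.3.** *If $X\otimes^L_AY\simeq0$, then $[p_X\oplus p_Y]$ is the identity on $HH^F(A,X\oplus Y)$.*

*Proof.* We may assume that $X$ and $Y$ are cofibrant bimodules. Put $P=X\oplus A$ and $Q=A\oplus Y$. Let $f_1,f_2$ be the projectors of $P$ onto $X$ and $A$. Let $g_1$ be the projector of $Q$ onto $A$, and let $g_2=1$.

Then $f_1\otimes g_1+f_2\otimes g_2$ is a projector of $P\otimes_AQ$ with acyclic kernel $X\otimes_AY$. It therefore induces the identity on $HH^F$. By Lemma 4.2, $[(g_i\otimes f_j)]$ is the identity on $HH^F(A,Q\otimes_AP)$.

The entries of this matrix preserve the four summands of
$$Q\otimes_AP=X\oplus A\oplus(Y\otimes_AX)\oplus Y.$$
On the retract $X\oplus Y$ the matrix is $\begin{pmatrix}p_X&0\\p_X&p_Y\end{pmatrix}$. By Theorem A, $F$ is analytic, so (4) finishes the proof. ∎

The conclusion is symmetric in $X$ and $Y$, so it also holds if $Y\otimes_A^LX\simeq0$.

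**Proof of Theorem B.** *The split case.* Suppose $M=M_1\oplus M_0$. Put
$$E_j=CH^F\langle M,M_0,\dots,M_0\rangle,\qquad E'_j=CH^F\langle M_1,M_0,M_0,\dots,M_0\rangle,$$
with $j$ and $j+1$ copies of $M_0$ respectively. Both are summands of $CH^F(A,M_1\oplus M_0^{\oplus(j+1)})$.

Let $e$ be the idempotent defining $E_j$, and let $e'=[p_{M_1}\oplus(1-p_{M_1})]$. By Lemma 3.1(b), $ee'=e'e$ is the idempotent defining $E'_j$. By Lemma 4.3, $e'$ is the identity on homology. Hence the simplicial inclusion $E'_\bullet\subset E_\bullet$ is a quasi-isomorphism in each degree.

The augmented object $E'_\bullet\to CH^F(A,M_1)$ has an extra degeneracy, induced by
$$(y;x_0,\dots,x_j)\mapsto(y;0,x_0,\dots,x_j).$$
This proves the split case.

*The general case.* Let $C=\operatorname{Cone}(1_M)[-1]$, an acyclic bimodule surjecting onto $M$. The surjections $M_0\oplus C\to M$ and $C\to M_1$ have isomorphic kernels $Y\simeq M_1[-1]$. Let $N_\bullet\to M$ and $N'_\bullet\to M_1$ be their Čech nerves. Both are simplicial resolutions, and there is an exact sequence of simplicial bimodules
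$$0\to M_0\to N_\bullet\to N'_\bullet\to0$$
with $M_0$ constant.

In degree $i$, this sequence is split by any of the retractions $N_i\to N_0=M_0\oplus C\to M_0$. It is orthogonal, because $N'_i\cong C\oplus Y^{\oplus i}\simeq M_1[-1]^{\oplus i}$. The split case shows that
$$\operatorname{Tot}_jCH^F\langle N_i,M_0,\dots,M_0\rangle\to CH^F(A,N'_i)$$
is a quasi-isomorphism for each $i$. These maps are simplicial in $i$, since their definition does not involve the splittings.

Now totalize over $i$. On the right, apply Lemma 4.1 to $N'_\bullet$. On the left, for each $j$, apply it to $N_\bullet\oplus M_0^{\oplus j}$ and pass to the direct summand. The result is the asserted quasi-isomorphism. ∎

## 5. The localization criteria

Let $F$ be balanced with $F(0)=0$. Call a family of bimodules $(N_0,\dots,N_j)$ *additive* if the split injection
$$\bigoplus_iCH^F(A,N_i)\to CH^F\langle N_0,\dots,N_j\rangle$$
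is a quasi-isomorphism. Equivalently, $\sum_i(p_i)_*=1$ on the homology of the target. This property is preserved by quasi-isomorphisms and filtered colimits.

**Corollary 5.1.** *Given an orthogonal sequence, suppose that all the families $(M,M_0,\dots,M_0)$ are additive. Then the cone of $CH^F(A,M_0)\to CH^F(A,M)$ maps quasi-isomorphically to $CH^F(A,M_1)$.*

*Proof.* The simplicial object in Theorem B receives a degreewise quasi-isomorphism from the bar construction $[j]\mapsto CH^F(A,M)\oplus CH^F(A,M_0)^{\oplus j}$. The normalized total complex of the latter is the cone. ∎

**Lemma 5.2.** *Let $F$ be balanced, and let $A'=A_0\times\dots\times A_j$.*

(a) *For an $A_i$-bimodule $N$, the projection induces an isomorphism $HH^F(A',N)\cong HH^F(A_i,N)$.*

(b) *Let $P_i$ be $R$-$A_i$-bimodules and $Q_i$ be $A_i$-$R$-bimodules, all cofibrant as right modules. There is an isomorphism, compatible with the projectors $p_i$,*
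$$H_*CH^F\langle P_0\otimes_{A_0}Q_0,\dots,P_j\otimes_{A_j}Q_j\rangle\cong HH^F\Big(A',\prod_iQ_i\otimes_RP_i\Big).$$

*Proof.* (a) Take $N$ cofibrant. Apply Lemma 4.2 with $B=A_i$, $P=N$ and $Q=A_i$, once for $A=A'$ and once for $A=A_i$. In both cases the target of $t$ is $HH^F(A_i,N)$. Naturality with respect to $A'\to A_i$ gives the claim.

(b) Put $P=\bigoplus P_i$ and $Q=\bigoplus Q_i$, with projectors $p_i$ and $q_i$. Lemma 4.2 gives
$$HH^F(A',Q\otimes_RP)\cong HH^F(R,P\otimes_{A'}Q).$$
It carries the idempotent $(\sum q_i\otimes p_i)_*$ to $[(p_i\otimes q_{i'})_{i,i'}]$. This matrix is diagonal, since $P_i\otimes_{A'}Q_{i'}=0$ for $i\ne i'$. Take the images of the two idempotents. Compatibility with the $p_i$ is naturality in $P$. ∎

**Proof of Theorem D(1).** If $F$ is analytic and satisfies (2), it is balanced by Theorem A. Every family is additive by Lemma 3.3, so Corollary 5.1 applies.

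Conversely, let $F$ be strongly localizing. It is analytic by Theorem A. Lemma 5.2(b), with $R=A_i=Q_i=k$ and $P_i=V_i$, gives
$$[p_0\oplus p_1]F(V_0\oplus V_1)\cong HH_0^F(k\times k,V_0\times V_1).$$
The split sequence $0\to V_0\to V_0\times V_1\to V_1\to0$ over $k\times k$ is orthogonal. So $(p_0)_*+(p_1)_*=1$ on the right side, and this is (2). ∎

### DG categories

For a DG category $B$, put $B_+=k\oplus\bigoplus_{a,b}B(a,b)$, the unitalization of its total algebra. A $B$-bimodule $M$ gives the $B_+$-bimodule $\bigoplus_{a,b}M(a,b)$.

Kaledin defines $CH^F(B,M)$ as the filtered colimit of the $CH^F(B^S,M^S)$. Here $S$ runs over finite sets of objects and $B^S=\bigoplus_{a,b\in S}B(a,b)$. The transition maps come from functoriality under non-unital algebra maps [K1, Prop. 4.7].

The unitalization of $B^S$ is $k\times B^S$. By Lemma 5.2(a), the inclusions $B^S\to B^S_+$ therefore induce compatible isomorphisms on $HH^F(-,M^S)$. Passing to the colimit gives
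$$CH^F(B,M)\simeq CH^F(B_+,M).$$
Derived tensor products over $B$ and over $B_+$ agree for the same reason.

Let $A\xrightarrow{f}B\to C$ be an exact sequence of DG categories. We recall from [K1, §5.2] that $f$ is quasi-fully faithful, and that there is a distinguished triangle of $B$-bimodules
$$M_0\to B\to M_1,\qquad M_0=B\otimes^L_AB,\qquad M_0\otimes^L_BM_1\simeq0.$$
The complexes $CH^F(B,M_0)$ and $CH^F(B,M_1)$ compute $CH^F(A)$ and $CH^F(C)$. By definition, $F$ is localizing if $CH^F(B,-)$ takes every such triangle to a distinguished triangle.

The triangle is represented by an orthogonal sequence of $B_+$-bimodules. In particular, strongly localizing implies localizing.

**Proof of Theorem C.** If $F(0)=0$, then Lemma 5.2(a) shows that $CH^F$ preserves the product $A'=\prod A_i$ exactly when
$$\sum_i(p_i)_*=1\quad\text{on }HH^F(A',A').\tag{5}$$

Suppose $F$ is localizing. Let $B$ have two objects, with endomorphism algebras $A_0$ and $A_1$ and zero morphisms between them. Let $C$ be obtained by replacing $A_0$ by zero. Then $A_0\to B\to C$ is exact, and its triangle is $A_0\to A'\to A_1$ over $A'=A_0\times A_1$.

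The composite $CH^F(A',A_0)\to CH^F(A',A_1)$ must vanish on homology. It is the identity on the common retract $CH^F(A',0)\simeq F(0)$, so $F(0)=0$. The long exact sequence now gives (5).

Conversely, suppose that $CH^F$ preserves binary products, and hence finite products. Taking zero algebras gives $F(0)=0$. Consider an exact sequence $A\xrightarrow fB\to C$, and put $R=B_+$.

For a set $\Sigma$ of objects of $B$, let $M_\Sigma$ be the two-sided bar construction computing $B\otimes^L_{B|\Sigma}B$, where $B|\Sigma$ is the full subcategory on $\Sigma$. Then
$$B\simeq M_{\operatorname{Ob}B},\qquad M_0\simeq M_{f(\operatorname{Ob}A)}.$$
By Corollary 5.1, it suffices to prove that every family $(M_{\Sigma_0},\dots,M_{\Sigma_j})$ is additive. By passing to filtered colimits, we may assume that the $\Sigma_i$ are finite.

Let $e_i\in R$ be the sum of the identity maps of the objects of $\Sigma_i$, and put $A_i=e_iRe_i$. Let $P_i$ and $Q_i$ be cofibrant bimodule replacements of $Re_i$ and $e_iR$. Then
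$$P_i\otimes_{A_i}Q_i\simeq M_{\Sigma_i},\qquad Q_i\otimes_RP_i\simeq A_i.$$
By Lemma 5.2(b), additivity of the family is exactly (5) for $\prod A_i$. ∎

## 6. The classification

Fix $n\ge1$. For a finite free module $X$, let $K_n(X)$ be the abelian group generated by symbols $\{\phi\}$, one for each square matrix over $X$, subject to (T), (P$_n$) and
$$\{\phi\oplus\psi\}=\{\phi\}+\{\psi\}.$$
The product $*$ respects these relations. We obtain a preadditive category $\mathcal H_n$ whose objects are the finite free modules, with
$$\mathcal H_n(V,V')=K_n(\operatorname{Hom}(V,V')).$$
By Lemmas 3.1 and 3.3, a block-additive weak trace functor of degree $\le n$ defines an additive functor on $\mathcal H_n$. This applies in particular to $T^1,\dots,T^n$.

### The morphism groups

We identify $\mathbb W_j(k)$ with the multiplicative group $1+tk[t]$ modulo $t^{j+1}$. Each element is uniquely a product $x=\prod_{r\le j}(1-x_rt^r)$. Its ghost components are $\mathrm{gh}_i(x)=\sum_{r\mid i}rx_r^{i/r}$ for $i\le j$. They determine $x$ if $k$ is torsion-free. For a scalar matrix $a$, we have $\mathrm{gh}_i\det(1-ta)=\operatorname{tr}a^i$.

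Choose a basis of $X$, and write a matrix over $X$ as $\phi=\sum_y\phi_y\,y$, where $y$ runs over the basis and the $\phi_y$ are scalar matrices. A *necklace* is a nonempty word in the basis, up to rotation. It is *primitive* if it is not a proper power. For a primitive necklace $w=y_1\cdots y_m$, put
$$\chi_w(\phi)=\det(1-t\,\phi_{y_1}\cdots\phi_{y_m}).$$

**Proposition 6.1.** *The maps $\chi_w$ define an isomorphism*
$$K_n(X)\cong\bigoplus_{w\text{ primitive}}\mathbb W_{\lfloor n/|w|\rfloor}(k).$$

*Proof.* Each $\chi_w$ satisfies (T) and is additive on blocks. To check (P$_n$), we may take the matrix entries to be indeterminates over $\mathbb Z$. The $i$-th ghost component of $\chi_w(\phi)$ is then a polynomial of degree $i|w|\le n$ in the entries, so its $(n+1)$-fold differences vanish. Thus the map is well defined.

For a necklace $u=y_1\cdots y_m$ and $a\in k$, put
$$\langle u;a\rangle=\{c(ay_1,y_2,\dots,y_m)\}.$$
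By (T), scalars can be moved around a cycle, so this is well defined. Lemma 3.2 shows that these elements generate $K_n(X)$, and that they vanish for $|u|>n$.

Applied to a cycle with one doubled edge, the same lemma gives
$$\langle u;a+b\rangle=\langle u;a\rangle+\langle u;b\rangle+(\text{generators of greater length}).$$
By induction on length, every element of $K_n(X)$ can therefore be written as $\sum_{|u|\le n}\langle u;a_u\rangle$, with one term for each necklace.

Each necklace is uniquely of the form $w^r$ with $w$ primitive. Directly from the definition,
$$\chi_w\langle w^r;a\rangle=1-at^r,\qquad \chi_{w'}\langle w^r;a\rangle=1\quad(w'\ne w).$$
So $\sum\langle u;a_u\rangle$ maps to $\big(\prod_r(1-a_{w^r}t^r)\big)_w$. Existence and uniqueness of these product expansions prove bijectivity. ∎

Write $\iota_w(x)=\sum_r\langle w^r;x_r\rangle$ for the inclusion of the summand indexed by $w$. Take $X=\operatorname{Hom}(V,V')$, $m=|w|$ and $l\le n$. Formula (3) gives
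$$T^l(\iota_w(x))=\begin{cases}\mathrm{gh}_{l/m}(x)\cdot(\text{sum of the }m\text{ distinct rotations of }w^{l/m}),&m\mid l,\\0,&m\nmid l,\end{cases}\tag{6}$$
where words are read as elements of $X^{\otimes l}$.

If $k$ is torsion-free, it follows that $T^1,\dots,T^n$ are jointly faithful on $\mathcal H_n$. All our constructions are natural in $k$. An identity in $\mathcal H_n$ whose parameters are arbitrary matrices or Witt vectors may therefore be lifted to a polynomial ring over $\mathbb Z$ and checked on the functors $T^l$. We call this *checking on tensor powers*.

**Proposition 6.2.** *Block-additive weak trace functors of degree $\le n$ are equivalent to additive functors $\mathcal H_n\to\mathcal E$.*

*Proof.* For $P$ with a finite basis $e_i$, let $t_{P,N}$ be the matrix of maps $P\otimes N\to N\otimes P$ with entries
$$(t_{P,N})_{ij}(p\otimes v)=e_i^*(p)\,v\otimes e_j.$$
In every weak trace functor, $\tau_{P,N}=[t_{P,N}]$. This is Lemma 3.1(c) for the column $\alpha=(e_i^*:P\to k)$ and the row $\beta=(v\mapsto v\otimes e_j)$, since $\beta\otimes\alpha=1$. So the functor on $\mathcal H_n$ determines $\tau$, and the two notions of morphism agree.

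Conversely, given an additive functor $G$ on $\mathcal H_n$, put $F(f)=G\{f\}$ and $\tau_{P,N}=G\{t_{P,N}\}$. The class $\{t_{P,N}\}$ is invertible, with inverse the class of the matrix $v\otimes p\mapsto e_j^*(p)e_i\otimes v$. This, naturality, the two trace axioms, and the equality $[\phi]=G\{\phi\}$ are all checked on tensor powers, where they hold because $T^l$ is a weak trace functor.

The defining relations of $K_n$ now show that $F$ is block-additive of degree $\le n$. It extends uniquely from finite free modules to $\mathrm{Proj}_k$ by filtered colimits. ∎

### Generators and relations

We work in the idempotent completion of $\mathcal H_n$, with finite direct sums adjoined. Write $E_{ji}$ for the matrix unit $e_i\mapsto e_j$.

For $a\ge1$, let $\epsilon_a=\{c(E_{00},\dots,E_{a-1,a-1})\}$, an endomorphism of $k^{\mathbb Z/a}$. By (6), $T^l(\epsilon_a)$ is zero unless $a\mid l$. In that case it is the projector onto the span of the tensors
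$$z_i=e_i\otimes e_{i+1}\otimes\dots\otimes e_{i+l-1},\qquad i\in\mathbb Z/a.$$
So $\epsilon_a$ is idempotent. Let $Z_a$ be its image, which is zero for $a>n$.

**Lemma 6.3.** *Every object of $\mathcal H_n$ is a finite direct sum of objects $Z_a$.*

*Proof.* Let $V=k^I$. For each primitive necklace $i_1\cdots i_a$ in $I$ with $a\le n$, define
$$\alpha=\{c(E_{1,i_1},\dots,E_{a,i_a})\}:V\to Z_a,\qquad\beta=\{c(E_{i_1,1},\dots,E_{i_a,a})\}:Z_a\to V.$$
On $T^l$, we have $\alpha\beta=\epsilon_a$. The map $\beta\alpha$ is the projector onto the span of the rotations of $(e_{i_1}\otimes\dots\otimes e_{i_a})^{\otimes l/a}$ if $a\mid l$, and is zero otherwise. As the necklace varies, these projectors are orthogonal and sum to the identity. Checking on tensor powers proves the lemma. ∎

Now fix $a,b$, and let $L=\operatorname{lcm}(a,b)$. For $d\in\mathbb Z/\gcd(a,b)$, consider the primitive necklace
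$$w_d=E_{d,0}E_{d+1,1}\cdots E_{d+L-1,L-1}$$
in the basis of $\operatorname{Hom}(k^{\mathbb Z/a},k^{\mathbb Z/b})$. These are exactly the primitive necklaces in which both indices increase by one at each step. Checking on tensor powers, $\epsilon_b\iota_w(x)\epsilon_a$ equals $\iota_w(x)$ if $w$ is one of the $w_d$, and is zero otherwise. Proposition 6.1 gives
$$\operatorname{Hom}(Z_a,Z_b)\cong\bigoplus_{d\in\mathbb Z/\gcd(a,b)}\mathbb W_{\lfloor n/L\rfloor}(k).\tag{7}$$

Define the following morphisms. The last column gives their effect on $T^l$ when $l$ is divisible by both the source and target indices; otherwise the effect is zero.

| Morphism | Definition | Effect on $T^l$ |
|---|---|---|
| $x:Z_a\to Z_a$, for $x\in\mathbb W(k)$ | $\iota_{w_0}(x)$ | multiplication by $\mathrm{gh}_{l/a}(x)$ |
| $\sigma:Z_a\to Z_a$ | $\iota_{w_1}(1)$ | $z_i\mapsto z_{i+1}$ |
| $\mathsf F_r:Z_a\to Z_{ar}$ | $\iota_{w_0}(1)$ | $z_i\mapsto\sum_{j\equiv i\bmod a}z_j$ |
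| $\mathsf V_r:Z_{ar}\to Z_a$ | $\iota_{w_0}(1)$ | $z_j\mapsto z_{j\bmod a}$ |

Here $1$ is the unit of the ring $\mathbb W(k)$. Recall that $\mathrm{gh}_i\mathbf f_r=\mathrm{gh}_{ir}$, and that $\mathrm{gh}_i\mathbf v_r$ equals $r\,\mathrm{gh}_{i/r}$ if $r\mid i$ and zero otherwise. Checking on tensor powers therefore shows that the $Z_a$ satisfy all the axioms of a graded Cartier module of level $\le n$. It also gives
$$\iota_{w_d}(x)=\sigma^d\,\mathsf V_{L/b}\,x\,\mathsf F_{L/a}.\tag{8}$$

**Proof of Theorem D(2).** Let $\mathcal R_n$ be the preadditive category with objects $1,2,\dots$, presented by the generators and relations of graded Cartier modules of level $\le n$. We have constructed a functor $a\mapsto Z_a$ on $\mathcal R_n$. We claim that it is fully faithful.

For $g=\gcd(r,s)$, write
$$\mathsf F_r\mathsf V_s=\mathsf F_{r/g}(\mathsf F_g\mathsf V_g)\mathsf V_{s/g}.$$
By (1), this is a sum of powers of $\sigma$ times $\mathsf V_{s/g}\mathsf F_{r/g}$. Using also the relations involving $x$, every morphism $a\to b$ of $\mathcal R_n$ is therefore a sum of terms $\sigma^d\mathsf V_sx\mathsf F_r$ with $ar=bs$.

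If $ar=bs=Lc$, then
$$\mathsf V_sx\mathsf F_r=\mathsf V_{L/b}\,\mathbf v_c(x)\,\mathsf F_{L/a}.$$
The exponent $d$ matters only modulo $\gcd(a,b)$, because $\sigma$ commutes with all the generators. So the expressions on the right of (8) define a surjection
$$\bigoplus_{d\in\mathbb Z/\gcd(a,b)}\mathbb W_{\lfloor n/L\rfloor}(k)\to\mathcal R_n(a,b).$$
Its composite with $\mathcal R_n(a,b)\to\operatorname{Hom}(Z_a,Z_b)$ is the isomorphism (7). This proves the claim.

By Lemma 6.3, additive functors on $\mathcal H_n$ are equivalent to additive functors on $\mathcal R_n$. By Proposition 6.2, block-additive weak trace functors of degree $\le n$ are thus equivalent to graded Cartier modules of level $\le n$, through $D_m=F(Z_m)$.

These equivalences are compatible as $n$ grows. An analytic functor is the union of its largest subfunctors of degree $\le n$, and a discrete module is the union of its largest submodules of level $\le n$. Morphisms preserve these subobjects. So the equivalences pass to the unions, and Theorem D(1) identifies the resulting functors with the strongly localizing ones.

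Finally, $\theta$ acts on $T^l$ by cyclic permutation. Checking on tensor powers, it commutes with all morphisms of $\mathcal H_n$ and equals $\sigma$ on each $Z_a$. By Lemma 6.3, $\theta=1$ on $F$ if and only if $\sigma=1$ on all the $D_m$. ∎

**Proof of Theorem D(3).** If $k$ is a $\mathbb Q$-algebra, the ghost map identifies $\mathbb W_j(k)$ with $k^j$. A discrete module therefore splits as
$$D_m=\bigoplus_{l:\ m\mid l}D_{m,l},$$
where $\mathbb W(k)$ acts on $D_{m,l}$ through $\mathrm{gh}_{l/m}$. By (1), $\mathsf F_r$ and $\mathsf V_r$ preserve the index $l$.

Assume $\sigma=1$. For $mr\mid l$, both composites of $\mathsf F_r$ and $\mathsf V_r$ between $D_{m,l}$ and $D_{mr,l}$ equal $r$, which is invertible. So $D$ is determined by the $k$-modules $E_l=D_{l,l}$. By the table above, $\bigoplus_l\mathrm{Cycl}^l\otimes_kE_l$ is a strongly localizing trace functor with exactly these invariants. ∎

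## 7. Examples

**Subquotients.** Analyticity and condition (2) pass to subobjects and quotients of weak trace functors. Hence so does strong localization. For example, over any $k$, the invariants $(V^{\otimes l})^{C_l}$, the image of the norm on $V^{\otimes l}$, and the Tate groups $\hat H^i(C_l,V^{\otimes l})$ are strongly localizing trace functors. They are subquotients of $T^l$ on which $\theta=1$.

**A functor that is not balanced.** Let $k\neq0$, and let $F(V)=\mathbb Z[V]$ be the free abelian group on the set $V$. The map $\Delta$ to the $(n+1)$-st cross-effect sends the generator $(v)$ to $((v)-(0))^{\otimes(n+1)}$. These tensors are linearly independent for $v\ne0$. So $F_{\le n}$ is constant for every $n$, and $F$ is not balanced by Theorem A. This confirms Kaledin's expectation that the condition is not vacuous.

**Localizing does not imply strongly localizing.** Let $k$ be a field of characteristic different from $2$. Let $G\subset T^2$ be the $(-1)$-eigenspace of $\theta$, and put $F=G\otimes G$. Then $\theta=1$ on $F$, so $F$ is a polynomial trace functor.

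For a DG algebra $A$, the object $[q]\mapsto G(\bar A^{\otimes(q+1)})$ is paracyclic, and its full rotation is $\theta=-1$. On any paracyclic module, the full rotation is naturally chain homotopic to the identity [GJ]. So this simplicial object is contractible, and so is its tensor square. Thus $CH^F(A)\simeq0$ for all $A$, and $F$ is localizing by Theorem C.

However, $[1\oplus1]$ acts on $G$ by $2$, and hence on $F$ by $4\ne2$. By Lemma 3.3 and Theorem D(1), $F$ is not strongly localizing.

## References

* [Am] S. A. Amitsur, *On the characteristic polynomial of a sum of matrices*, Linear and Multilinear Algebra 8 (1980).
* [BGMN] C. Barwick, S. Glasman, A. Mathew, T. Nikolaus, *K-theory and polynomial functors*, arXiv:2102.00936.
* [BM] L. Brantner, A. Mathew, *Deformation theory and partition Lie algebras*, arXiv:1904.07352.
* [BPW] A. Beliakova, K. Putyra, S. Wehrli, *Quantum link homology via trace functor I*, Invent. Math. 215 (2019).
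* [DKNP] E. Dotto, A. Krause, T. Nikolaus, I. Patchkoria, *Witt vectors with coefficients and characteristic polynomials over non-commutative rings*, arXiv:2002.01538.
* [EM] S. Eilenberg, S. Mac Lane, *On the groups $H(\Pi,n)$, II*, Ann. of Math. 60 (1954).
* [GJ] E. Getzler, J. D. S. Jones, *The cyclic homology of crossed product algebras*, J. Reine Angew. Math. 445 (1993).
* [HNS] Y. Harpaz, T. Nikolaus, V. Saunier, *Trace methods for stable categories I: The linear approximation of algebraic K-theory*, arXiv:2411.04743.
* [HSS] M. Hoyois, S. Scherotzke, N. Sibilla, *Higher traces, noncommutative motives, and the categorified Chern character*, Adv. Math. 309 (2017).
* [K1] D. Kaledin, *Trace theories and localization*, arXiv:1308.3743.
* [K2] D. Kaledin, *Witt vectors as a polynomial functor*, arXiv:1602.04254.
* [K3] D. Kaledin, *Hochschild–Witt complex*, arXiv:1604.01588.
* [Ke] B. Keller, *On the cyclic homology of exact categories*, J. Pure Appl. Algebra 136 (1999).
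* [Mao] Z. Mao, *Noncommutative relative de Rham–Witt complex via the norm*, arXiv:2410.05998.
* [MH] M. Morse, G. A. Hedlund, *Symbolic dynamics*, Amer. J. Math. 60 (1938).
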